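\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A SHARP QUANTITATIVE GISIN THEOREM]
{A SHARP QUANTITATIVE GISIN THEOREM FOR INFINITE-DIMENSIONAL QUANTUM SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a direct sum of Khot--Vishnoi games and a new local hidden variable
model, we determine how strongly any given bipartite pure state, in finite or
infinite dimension, can violate Bell inequalities with nonnegative
coefficients. If $s_1\geq s_2\geq\cdots$ are the Schmidt coefficients and $V$ is
the largest ratio of quantum to classical value, then, up to absolute constants,
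\[
V-1\asymp\sum_{n\geq2}\frac{(s_2+\cdots+s_n)^2}{n\ln^3n}.
\]
It follows that:
(i) a pure state gives unbounded violation exactly when this series diverges;
(ii) at mean photon number $E$, the largest value of $V-1$ has order
$E/\ln(2+E)$, whereas the two-mode squeezed vacuum gives $E/\ln^2(2+E)$;
(iii) no distillation protocol applied to a pure state increases $V-1$ on
average by more than an absolute factor.
\end{abstract}

\maketitle

\section{Introduction}

A violation of a \emph{Bell inequality} \cite{Bell} certifies that a state is
entangled. For pure states the converse holds. Gisin \cite{Gisin} and Gisin and
Peres \cite{GP} proved it in 1991--92 by means of the CHSH inequality
\cite{CHSH}. In 2013, Guo \cite{Guo}, following Li and Fei \cite{LF}, treated
infinite-dimensional systems. He showed that a family of CHSH-type inequalities
attached to $2\otimes2$ subspaces detects every entangled pure state, that
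these inequalities obey Cirel'son's bound $2\sqrt2$ \cite{Cirelson}, and that a
violation implies distillability.

With more settings and outcomes, the ratio of quantum to classical value can be
arbitrarily large \cite{JP,BRSW}. This leads to the question, studied in
\cite{JP,Pal}, of how large the ratio can be for a \emph{given} state. We
consider the largest ratio $V$ over Bell inequalities with nonnegative
coefficients. Up to scale, these are the nonlocal games with a probabilistic
predicate \cite{AHQ}. Every Bell inequality takes this form after a constant is
added to its coefficients, so $V>1$ exactly for nonlocal states. Moreover,
$V-1$ is the largest generalized robustness of nonlocality that the state can
produce \cite{BRL}.

For a pure state with Schmidt coefficients $s_1\geq s_2\geq\cdots$, the closest
earlier estimates are
\begin{equation}\label{old}
c\,\sup_{n\geq2}\Big(\frac{s_1+\cdots+s_n}{\ln n}\Big)^2\leq V\leq
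2\Big(\sum_is_i\Big)^2-1 .
\end{equation}
The lower bound is due to Palazuelos \cite{Pal}. It rests on the analysis of
the Khot--Vishnoi game \cite{KV} by Buhrman, Regev, Scarpa and de Wolf
\cite{BRSW}. The upper bound is due to Loubenets and Namkung \cite{LN}, and it
also covers signed coefficients. For the maximally entangled state of rank $d$,
Palazuelos improved it to $O(d/\sqrt{\ln d})$ \cite{Pal}. More recently,
Loubenets, Kuznetsov and Hanotel \cite{LKH} gave two-sided bounds in terms of
the concurrence. Their lower bound is quadratic in the concurrence and their
upper bound is linear, and both depend on the Schmidt rank. In infinite
dimension, the known bounds do not even decide when $V$ is finite.

Here we find the order of $V-1$ for every pure state, with constants that depend
neither on the state nor on the dimension. Neither side of \eqref{old} is sharp.
The fact that $V>1$ exactly for entangled pure states is the qualitative content
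of our estimate. Its upper half is a state-dependent Cirel'son-type bound for
all nonnegative inequalities at once.

The plan is as follows. Section 2 states and proves the estimate, and applies it
to continuous-variable and multipartite systems. Section 3 shows that $V-1$ is
equivalent on pure states to an entanglement monotone, and draws the
consequences for distillation. Section 4 summarizes the results.

\section{The maximal violation for infinite-dimensional composite systems}

Below, $c$ and $C$ denote positive absolute constants that may change from line
to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

\subsection{Bipartite systems}

Alice and Bob have finitely many settings $x,y$ and outcomes $a,b$. A
correlation $L(a,b|x,y)$ is \emph{local} if it is a mixture of products
$L_A(a|x)L_B(b|y)$ of conditional probability distributions. For an array
$G=(G_{xy}^{ab})$, write $\langle G,P\rangle=\sum G_{xy}^{ab}P(a,b|x,y)$, and let
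$\omega(G)$ be the maximum of $\langle G,L\rangle$ over local $L$.

\begin{definition}
The \emph{maximal violation} of a state $\rho$ on $H_A\otimes H_B$ is
\[
V(\rho)=\sup\frac{\langle G,P\rangle}{\omega(G)},\qquad
P(a,b|x,y)={\rm Tr}\big(\rho\,A^x_a\otimes B^y_b\big).
\]
The supremum runs over all finite sets of settings and outcomes, all nonzero
arrays $G$ with nonnegative entries, and all POVMs $\{A^x_a\}_a$, $\{B^y_b\}_b$.
\end{definition}

The function $V$ is convex. For a pure state
$|\psi\rangle=\sum_is_i|i\rangle|i\rangle$, with $s_1\geq s_2\geq\cdots\geq0$ and
$\sum_is_i^2=1$, it depends only on the $s_i$. We may therefore take
$H_A=H_B=\ell^2$.

\begin{definition}
Let $N_k=2^{2^k-1}$ for $k\geq0$, so that $N_0=1$, $N_1=2$, $N_2=8$. For
$k\geq1$ let $I_k=\{N_{k-1}+1,\dots,N_k\}$, and put
\[
M_k=s_2+\cdots+s_{N_k},\qquad \mu_k=2^{-k}M_k,\qquad
\Lambda(\psi)=\sum_{k\geq1}\mu_k^2\in[0,\infty].
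\]
\end{definition}

We have $\sum_{n\in I_k}1/(n\ln^3n)\asymp4^{-k}$. Also
$M_{k-1}\leq s_2+\cdots+s_n\leq M_k$ for $n\in I_k$, where $M_0=0$. Hence
\begin{equation}\label{series}
\Lambda(\psi)\asymp\sum_{n\geq2}\frac{(s_2+\cdots+s_n)^2}{n\ln^3n}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every pure state
$|\psi\rangle\in H_A\otimes H_B$, with $\dim H_A\otimes H_B\leq+\infty$,
satisfies
\[
\frac1{144}\,\Lambda(\psi)\leq V(\psi)-1\leq C\,\Lambda(\psi).
\]
\end{theorem}

\subsection{The inequalities that give the lower bound}

We run one Khot--Vishnoi game on each block $I_k$ and let the players choose the
block. The treatment of a single block follows \cite{BRSW,Pal}. The point is
that the quantum values of the blocks add up, while the classical value does
not grow.

We use the two-function hypercontractive inequality \cite[Chapters 9--10]{OD}.
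Let $U$ be uniform on $\{\pm1\}^n$, and let $U'=U\zeta$ coordinatewise, where the
$\zeta_i$ are independent signs of mean $\nu\in[0,1]$, independent of $U$. Then
\begin{equation}\label{hyp}
\E f(U)g(U')\leq\|f\|_{1+\nu}\|g\|_{1+\nu}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix $J$. For $k\leq J$, let $\mathcal H_k\subset\{\pm1\}^{N_k}$ be the group of
rows of the Sylvester--Hadamard matrix. Each of its cosets consists of $N_k$
mutually orthogonal vectors. Draw independent pairs $(U_k,U_k')$ as above, with
$n=N_k$ and $\nu=2^{-k}$. The settings are the lists of cosets
$x=(U_k\mathcal H_k)_{k\leq J}$ and $y=(U'_k\mathcal H_k)_{k\leq J}$. An outcome is
either $0$ or a pair $(k,u)$ with $u$ in the player's $k$-th coset. Define
$G\geq0$ by
\[
\langle G,P\rangle=\E\Big[P(0,0|x,y)+\frac14\sum_{k\leq J}N_k^2\,
P\big((k,U_k),(k,U_k')\,|\,x,y\big)\Big].
\]

We claim that $\omega(G)\leq1$. Take a deterministic strategy, fix $k$, and
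condition on all $(U_l,U_l')$ with $l\neq k$. Let $\sigma$ and $\sigma'$ be the
conditional probabilities that Alice and Bob, respectively, give an outcome with
label $k$. Let $f(u)=1$ if Alice outputs $(k,u)$ when her $k$-th coset is
$u\mathcal H_k$, and $f(u)=0$ otherwise. Define $g$ likewise for Bob. Then
$\E f=\sigma/N_k$ and $\E g=\sigma'/N_k$. Since $N_k^{2\nu}\leq4$, inequality
\eqref{hyp} gives
\[
\frac{N_k^2}4\,\E f(U_k)g(U_k')\leq\frac{N_k^{2\nu}}4(\sigma\sigma')^{1/(1+\nu)}
\leq\sqrt{\sigma\sigma'}\leq\frac{\sigma+\sigma'}2 .
\]
So the $k$-th term of $\langle G,P\rangle$ is at most the average of the two
players' probabilities of using the label $k$. The same holds for the outcome
$0$. Summing proves the claim.

In the quantum strategy, both players assign to the outcome $(k,u)$ the effect
$|e_u\rangle\langle e_u|$, where $e_u=N_k^{-1/2}\sum_{i\in I_k}u_i|i\rangle$. Over a
coset these effects sum to the projection onto
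${\rm span}\{|i\rangle:i\in I_k\}$. The rest of the space, which contains
$|1\rangle$, is assigned to the outcome $0$. With $m_k=\sum_{i\in I_k}s_i$, the
$k$-th term equals
\[
\frac14\,\E\Big(\sum_{i\in I_k}s_i\zeta_i\Big)^2\geq\frac14\,4^{-k}m_k^2 .
\]
Since $\mu_k=\sum_{l\leq k}2^{-(k-l)}2^{-l}m_l$, Young's convolution inequality
gives $\Lambda\leq4\sum_k4^{-k}m_k^2$. Letting $J\to\infty$, we obtain
\begin{equation}\label{low1}
V(\psi)\geq s_1^2+\Lambda/16 .
\end{equation}

The loss $1-s_1^2$ is recovered with the CHSH inequality, pairing the Schmidt
vectors as in \cite{GP}. On the span of $|2l-1\rangle$ and $|2l\rangle$, let Alice
measure $\sigma^z$ or $\sigma^x$, and let Bob measure
$\cos\theta_l\,\sigma^z\pm\sin\theta_l\,\sigma^x$. Put $w_l=s_{2l-1}^2+s_{2l}^2$. With
the best angles, the CHSH value is
\[
\beta=2\sum_l\sqrt{w_l^2+4s_{2l-1}^2s_{2l}^2}
\geq2\sum_l\big(w_l+2(\sqrt2-1)s_{2l}^2\big).
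\]
Here we used $2w_ls_{2l}^2\leq4s_{2l-1}^2s_{2l}^2\leq w_l^2$. As
$2\sum_ls_{2l}^2\geq1-s_1^2$, we get $\beta\geq2+2(\sqrt2-1)(1-s_1^2)$. The CHSH
game is won with probability $\frac12+\frac\beta8$, against the classical value
$\frac34$. Thus $V(\psi)-1\geq(1-s_1^2)/8$. Together with \eqref{low1}, this gives
$\Lambda/16\leq9(V(\psi)-1)$.
\end{proof}

\subsection{The local model that gives the upper bound}

From now on the settings are suppressed. A quantity indexed by $a$ may depend on
$x$ but not on $y$, and the reverse holds for $b$. The sum $\sum_a$ runs over the
outcomes of one setting, and statements about it hold for every setting.

For a real array $F=F(a,b|x,y)$, put
\[
\|F\|=\inf\{t\geq0:\ F\leq tL\ \text{entrywise for some local }L\}.
\]
This functional is monotone, subadditive and positively homogeneous, and
$\langle G,F\rangle\leq\|F\|\,\omega(G)$ for $G\geq0$. If $X_a,Y_b\geq0$ are random
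variables with $\sum_aX_a\leq t$ and $\sum_bY_b\leq t'$ surely, then
$\|\E X_aY_b\|\leq tt'$.

Fix the constants
\[
\kappa=\tfrac12\cdot96^{-2},\qquad T_k=2^{k+1},\qquad B_k=\exp(2^k/8),\qquad
\varepsilon_k=B_kN_{k-1}^{-1/2}.
\]
Then $\varepsilon_k=\sqrt2\exp\big(-2^k(\frac{\ln2}4-\frac18)\big)$ and
$\frac{\ln2}4>\frac18$. Hence
\begin{equation}\label{eps}
\sum_kA^k\varepsilon_k<\infty\quad\text{for every }A>0 .
\end{equation}

We need Grothendieck's inequality, with Krivine's bound $K_G<2$ \cite{Krivine},
in its dual form. Given two finite families $(u)$ and $(v)$ in the unit ball of a
real Hilbert space, there are random signs $\xi(u),\eta(v)$ on a finite
probability space such that
\begin{equation}\label{groth}
\E\,\xi(u)\eta(v)=\tfrac12\langle u,v\rangle .
\end{equation}
After multiplication by a common independent fair sign, they also have mean zero.

The next lemma applies \eqref{groth} about $\log N_k$ times on the $k$-th block.
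Repeating a random sign test logarithmically often is an idea from rounding
algorithms for unique games \cite{CMM}. The additional ingredient here is a
recentring at each round. It bounds the total weight surely and leaves the
correlations exact.

\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. Let
$\pi_a\geq0$ with $\sum_a\pi_a\leq2$. For $k=1,\dots,J$, let $\alpha_a^k$ be
vectors in the unit ball of a real Hilbert space $E_k$ such that
\begin{equation}\label{iso}
\sum_a\pi_a\langle e,\alpha_a^k\rangle^2\leq2^kN_{k-1}^{-1}\|e\|^2\qquad(e\in E_k).
\end{equation}
Let $\pi'_b$ and $\beta_b^k\in E_k$ satisfy the same conditions. Then there are
random variables $X_a,Y_b\geq0$ with $\E X_a=\pi_a$, $\E Y_b=\pi_b'$,
\[
\E X_aY_b=\pi_a\pi_b'\prod_{k=1}^J\big(1+\kappa\langle\alpha_a^k,\beta_b^k\rangle\big)^{T_k},
\]
and $\sum_aX_a\leq C_0$, $\sum_bY_b\leq C_0$ surely.
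\end{lemma}

\begin{proof}
Start from $X_a=\pi_a$ and $Y_b=\pi_b'$. For $k=1,\dots,J$ in this order, perform
$T_k$ rounds of the following update.

Condition on the earlier rounds. For each setting of Alice, put $m=\sum_aX_a$ and
$\bar\alpha=m^{-1}\sum_aX_a\alpha_a^k$. (If $m=0$, there is nothing to update.) Let
$\hat\alpha=\bar\alpha/\|\bar\alpha\|$, with $\hat\alpha=0$ if $\bar\alpha=0$. Apply
\eqref{groth} to the vectors $\alpha_a^k,\hat\alpha$ of all Alice's settings and
the corresponding vectors of all Bob's settings. Define
\[
\xi_a=\xi(\alpha_a^k)-\frac1m\sum_{a'}X_{a'}\,\xi(\alpha_{a'}^k)
+\|\bar\alpha\|\,\xi(\hat\alpha),
\]
and define $\eta_b$ in the same way. Then $|\xi_a|,|\eta_b|\leq3$, and both have
conditional mean zero. The last two terms of $\xi_a$ represent the vectors
$-\bar\alpha$ and $+\bar\alpha$. So, by bilinearity, the conditional mean of
$\xi_a\eta_b$ is $\frac12\langle\alpha_a^k,\beta_b^k\rangle$. On the other hand,
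\begin{equation}\label{drift}
\sum_aX_a\xi_a=m\|\bar\alpha\|\,\xi(\hat\alpha)\leq\Big\|\sum_aX_a\alpha_a^k\Big\| .
\end{equation}
Now replace $X_a$ by $X_a(1+\xi_a/96)$ and $Y_b$ by $Y_b(1+\eta_b/96)$.

Each round preserves nonnegativity and the means, and it multiplies $\E X_aY_b$
by $1+\kappa\langle\alpha_a^k,\beta_b^k\rangle$. Fewer than $2^{k+2}$ rounds occur up
to the end of stage $k$, and each multiplies $X_a$ by at most $1+\frac1{32}$. So
$X_a\leq B_k\pi_a$ throughout stage $k$. By \eqref{drift}, the Cauchy--Schwarz
inequality and \eqref{iso}, a round of that stage increases $\sum_aX_a$ by at
most
\[
B_k\sup_{\|e\|\leq1}\sum_a\pi_a|\langle e,\alpha_a^k\rangle|\leq2^{(k+1)/2}\varepsilon_k .
\]
The same holds for Bob. Take $C_0=2+\sum_{k\geq1}T_k2^{(k+1)/2}\varepsilon_k$, which
is finite by \eqref{eps}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
\emph{Step 1: reduction and notation.}
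Product states give only local correlations, so let $s_2>0$. Let $\psi_d$ be the
normalized truncation of $\psi$ to its first $d$ Schmidt terms. Its correlations
converge to those of $\psi$, and $\limsup_d\Lambda(\psi_d)\leq\Lambda(\psi)$. So we
may assume that $\psi\in\mathbb C^d\otimes\mathbb C^d$. We intersect the blocks
$I_k$ with $\{1,\dots,d\}$ and let $k$ run up to some $J$ with $N_J\geq d$.

It suffices to show that $\|P\|\leq1+C\Lambda$ for every correlation $P$ of $\psi$.
Merging outcomes does not increase $\|P\|$, so we may assume that all effects
have rank at most one. Write them as $|u_a\rangle\langle u_a|$ and
$|\bar v_b\rangle\langle\bar v_b|$, with first coordinates $u_{a,1},v_{b,1}\geq0$. Then
$P=|\sum_is_i\bar u_{a,i}v_{b,i}|^2$. Put
\[
p_a^0=\hat p_a^0=u_{a,1}^2,\qquad
\hat p_a^k=\frac1{M_k}\sum_{i\in I_k}s_i|u_{a,i}|^2,\qquad
p_a^k=\hat p_a^k+2^{-k}\sum_{j=0}^{k-1}\hat p_a^j ,
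\]
and
\[
\alpha_a^k=(M_kp_a^k)^{-1/2}\big(\sqrt{s_i}\,u_{a,i}\big)_{i\in I_k}\in\mathbb C^{I_k},
\]
with $\alpha_a^k=0$ if $p_a^k=0$. Clearly $\|\alpha_a^k\|\leq1$. For $i\in I_k$ we have
$M_k\geq(i-1)s_i\geq N_{k-1}s_i$. Using this and $\sum_a|u_a\rangle\langle u_a|=I$,
we find
\begin{gather}
\sum_ap_a^0=1,\qquad\sum_ap_a^k\leq2,\qquad p_a^j\leq2^kp_a^k\quad(0\leq j\leq k),
\label{P1}\\
\sum_ap_a^k|\langle e,\alpha_a^k\rangle|^2\leq N_{k-1}^{-1}\|e\|^2,\label{P2}\\
\sum_a\sqrt{p_a^0p_a^k}\;\alpha_a^k=0 .\label{P3}
\end{gather}
Define $q_b^k$ and $\beta_b^k$ in the same way from the $v_b$, and put
$c_k=\langle\alpha_a^k,\beta_b^k\rangle$. Then
\begin{equation}\label{amp}
P=\Big|s_1\sqrt{p_a^0q_b^0}+Z\Big|^2,\qquad Z=\sum_{k\geq1}M_k\sqrt{p_a^kq_b^k}\;c_k .
\end{equation}
When applying Lemma \ref{key}, we regard $\mathbb C^{I_k}$ as a real Hilbert space
with inner product $\re\langle\cdot,\cdot\rangle$.

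\medskip
\emph{Step 2: the quadratic term.}
Put $g_k=4^k|c_k|^2$, $\Gamma_j=\sum_{k\geq j}g_k$, and
\[
W=\sum_{j\geq1}\mu_j^2\,p_a^jq_b^j(1+\Gamma_j)^2 .
\]
We show that
\begin{equation}\label{quad}
|Z|^2\leq W,\qquad\|W\|\leq C\Lambda .
\end{equation}
By telescoping,
\[
\sum_j\frac{g_j}{(1+\Gamma_j)^2}\leq
\sum_j\Big(\frac1{1+\Gamma_{j+1}}-\frac1{1+\Gamma_j}\Big)\leq1 .
\]
Since $|Z|\leq\sum_j\mu_j(p_a^jq_b^jg_j)^{1/2}$, the first claim follows from the
Cauchy--Schwarz inequality.

For the second claim, fix $j$ and choose independent uniform phases
$\theta_k\in\{\pm1,\pm i\}$. Apply Lemma \ref{key} with the weights $p_a^j,q_b^j$,
the vectors $\alpha_a^k,\theta_k\beta_b^k$ for $k\geq j$, and zero vectors for $k<j$.
Condition \eqref{iso} follows from \eqref{P1} and \eqref{P2}. The variable
$\re(\theta_kc_k)$ is symmetric. Its second moment is $|c_k|^2/2$, and its fourth
moment is at least $|c_k|^4/4$. Since $\binom{T_k}2\geq4^k$ and
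$\binom{T_k}4\geq16^k/16$,
\[
\E_\theta\big(1+\kappa\re(\theta_kc_k)\big)^{T_k}
\geq1+\frac{\kappa^2g_k}2+\frac{\kappa^4g_k^2}{64}
\geq\Big(1+\frac{\kappa^2g_k}8\Big)^2 .
\]
The product of these factors over $k\geq j$ is at least
$(\kappa^2/8)^2(1+\Gamma_j)^2$. Hence
$\|p_a^jq_b^j(1+\Gamma_j)^2\|\leq64\kappa^{-4}C_0^2$. Summing with the weights
$\mu_j^2$ proves \eqref{quad}.

\medskip
\emph{Step 3: a normalized model for the cross term.}
Step 2 already gives $\|P\|\leq2+C\Lambda$. To replace $2$ by $1$, we reproduce the
cross term in \eqref{amp} up to errors of second order.

Write $\pi_a=p_a^0$ and $\pi_b'=q_b^0$. If $\pi_a\pi_b'=0$, then $P=|Z|^2\leq W$. So in
the rest of the proof we keep only outcomes with $\pi_a,\pi_b'>0$. Put
\[
z_k=\sqrt{p_a^k/\pi_a},\quad w_k=\sqrt{q_b^k/\pi_b'},\quad
\lambda=s_1C_0^2/\kappa,\quad t_k=\lambda\mu_kz_kw_k .
\]
All these numbers are positive. The unit vectors
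$h(z)=z^{-1}\mathbf 1_{[0,z^2]}\in L^2(0,\infty)$ satisfy
$\langle h(z),h(z')\rangle=\min(z/z',z'/z)$. Therefore the real tensor products
\[
\alpha_a^k\otimes h(z_k)\quad\text{and}\quad
\beta_b^k\otimes h\big(1/(\lambda\mu_kw_k)\big)
\]
have inner product $d_k=\min(t_k,1/t_k)\re c_k$, and
\begin{equation}\label{dk}
|d_k|\leq\min(1,t_k)|c_k|,\qquad|d_k-t_k\re c_k|\leq t_k^2|c_k| .
\end{equation}
These vectors satisfy \eqref{iso} for the weights $\pi_a,\pi_b'$. Indeed, write
$e=\sum_ne_n\otimes f_n$ with $(f_n)$ orthonormal. For a unit vector $h$ we have
$\langle e,\alpha\otimes h\rangle^2\leq\sum_n|\langle e_n,\alpha\rangle|^2$, and
\eqref{P1} and \eqref{P2} apply to each $e_n$. Lemma \ref{key} thus gives $X_a,Y_b$
with
\[
\E X_aY_b=\pi_a\pi_b'K,\qquad K=\prod_k(1+\kappa d_k)^{T_k}.
\]

We fill the unused weight with the marginals, as in Barrett's model
\cite{Barrett}:
\[
X_a'=\pi_a+\frac1{C_0}\Big(X_a-\pi_a\sum_{a'}X_{a'}\Big),\qquad
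Y_b'=\pi_b'+\frac1{C_0}\Big(Y_b-\pi_b'\sum_{b'}Y_{b'}\Big).
\]
These are probability distributions, so $L=\E X_a'Y_b'$ is local. For an array
$F$, write
\[
F_A=\sum_b\pi_b'F,\qquad F_B=\sum_a\pi_aF,\qquad F_{AB}=\sum_{a,b}\pi_a\pi_b'F,
\]
and $\widetilde F=F-F_A-F_B+F_{AB}$. Since $\E X_a=\pi_a$ and $\E Y_b=\pi_b'$, we have
$L=\pi_a\pi_b'(1+C_0^{-2}\widetilde K)$.

Write $K=1+D+R$ with $D=\kappa\sum_kT_kt_k\re c_k$. By \eqref{P3} and its analogue
for Bob, $D_A=D_B=0$, so $\widetilde D=D$. The choice of $\lambda$ gives
$\pi_a\pi_b'D=2s_1C_0^2\sqrt{\pi_a\pi_b'}\re Z$. Therefore
\[
L=\pi_a\pi_b'+2s_1\sqrt{\pi_a\pi_b'}\re Z+C_0^{-2}\pi_a\pi_b'\widetilde R .
\]
Comparing this with \eqref{amp} and using $s_1\leq1$, we get
\begin{equation}\label{almost}
P\leq L+W+C_0^{-2}\pi_a\pi_b'\big(-R+R_A+R_B-R_{AB}\big).
\end{equation}

\medskip
\emph{Step 4: the remainder.}
We have $K\geq1+\ln K$, and $\ln(1+y)\geq y-y^2$ for $|y|\leq\frac12$. With
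\eqref{dk}, these give $-R\leq2\kappa\sum_kT_kt_k^2|c_k|$. As
$T_k|c_k|=2\sqrt{g_k}\leq1+g_k$,
\begin{equation}\label{R1}
-\pi_a\pi_b'R\leq2\kappa\lambda^2\sum_k\mu_k^2p_a^kq_b^k(1+g_k)\leq CW .
\end{equation}

To bound the averages of $R$, list the factors of $K$ as $1+y_1,1+y_2,\dots$, in
order of increasing $k$, and use the identity
\[
\prod_n(1+y_n)-1-\sum_ny_n=\sum_{n'<n}y_ny_{n'}\prod_{n''<n'}(1+y_{n''}).
\]
If the factor $n$ belongs to stage $k$, the last product is at most $B_k$.
Together with \eqref{dk}, this yields
\[
|R|\leq2\sum_{1\leq l\leq k}T_k^2B_k\,t_kt_l\,|c_k| .
\]
By the Cauchy--Schwarz inequality and Bob's versions of \eqref{P1} and
\eqref{P2},
\[
\sum_b\pi_b'w_kw_l|c_k|\leq\Big(\sum_bq_b^l\Big)^{1/2}
\Big(\sum_bq_b^k|c_k|^2\Big)^{1/2}\leq\sqrt2\,N_{k-1}^{-1/2}.
\]
Also $\mu_kz_k\mu_lz_l\leq\sum_j\mu_j^2z_j^2$. Hence, by \eqref{eps},
\[
|R_A|\leq C\Big(\sum_kkT_k^2\varepsilon_k\Big)\sum_j\mu_j^2z_j^2
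\leq C\sum_j\mu_j^2z_j^2 .
\]
In the same way $|R_B|\leq C\sum_j\mu_j^2w_j^2$. Averaging once more gives
$|R_{AB}|\leq C\Lambda$. Inserting these bounds and \eqref{R1} into \eqref{almost},
we obtain
\[
P\leq L+CW+C\sum_j\mu_j^2\big(p_a^jq_b^0+p_a^0q_b^j\big)+C\Lambda\,p_a^0q_b^0 .
\]
By \eqref{P1} and \eqref{quad}, $\|P\|\leq1+C\Lambda$.
\end{proof}

\subsection{Continuous-variable and multipartite systems}

Theorem \ref{main} first tells us which states have a finite Cirel'son-type bound.

\begin{corollary}\label{inf}
A pure state has $V(\psi)=\infty$ if and only if the series \eqref{series}
diverges. In particular, let $\gamma\geq0$ and suppose that $s_i$ has order
$i^{-1}(\ln\ln i)^{-\gamma}$ as $i\to\infty$. Then $V(\psi)=\infty$ if and only if
$\gamma\leq\frac12$.
\end{corollary}

Indeed, $\mu_k$ then has order $k^{-\gamma}$. For every state in this family, the
left side of \eqref{old} is finite and the right side is infinite. So neither
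earlier bound has the correct order.

In finite dimension, a state of Schmidt rank at most $d$, where $d\geq2$, has
$M_k^2\leq\min(N_k,d)$. Hence $V-1\leq Cd/\ln^2d$, and the maximally entangled
state attains this order. Thus no choice of state removes the logarithms in the
bound of \cite{BRSW} for games, a question raised in \cite{PV}. For two qubits,
$V-1\asymp s_2^2$ is of the order of the squared concurrence.

For bosonic modes the natural constraint is the energy. We will use the tails
\begin{equation}\label{tau}
\tau_n=\sum_{i>n}s_i^2=\min_{{\rm rank}\,\Pi\leq n}{\rm Tr}\,\rho_A(I-\Pi),
\end{equation}
where $\rho_A$ is the reduced state and $\Pi$ runs over projections.

\begin{corollary}
Let $E>0$. Among all two-mode states, pure or mixed, in which Alice's mode has
mean photon number at most $E$,
\[
\sup_\rho V(\rho)-1\asymp\frac E{\ln(2+E)} .
\]
The two-mode squeezed vacuum with mean photon number $E$ per mode has
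$V-1\asymp E/\ln^2(2+E)$.
\end{corollary}

\begin{proof}
The squeezed vacuum has $s_i^2=(1-q^2)q^{2(i-1)}$ and $E=q^2/(1-q^2)$. Hence
\[
M_k=\sqrt E\,(1+q)(1-q^{N_k-1})\asymp\sqrt E\,\min\{1,N_k/(1+E)\}.
\]
The ratio $N_k/2^k$ at least doubles with each $k\geq1$. Summing over
$N_k\leq1+E$ and over $N_k>1+E$ separately gives $\Lambda\asymp E/\ln^2(2+E)$.

Let a pure state have mean photon number $E(\psi)$ in Alice's mode. Choosing Fock
projections in \eqref{tau} gives
$\sum_i(i-1)s_i^2=\sum_{n\geq1}\tau_n\leq E(\psi)$. By the Cauchy--Schwarz
inequality, $M_k^2\leq(1+\ln N_k)E(\psi)\leq2^kE(\psi)$, and also
$M_k^2\leq N_k-1$. So for every $j\geq0$,
\[
V(\psi)-1\leq C\big(N_j-1+2^{-j}E(\psi)\big).
\]
This bound is affine in the energy, so it extends to mixed states by convexity.
Taking the largest $j$ with $N_j\leq\sqrt{1+E}$ gives the upper bound.

For $E\leq3$, the squeezed vacuum gives the lower bound. For $E>3$, let
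$n=\lfloor E\rfloor$ and $r^2=n/(4\ln n)$. Put $s_i=r/\max(i,n)$ for
$2\leq i\leq n^2$, and $s_i=0$ for $i>n^2$. Then
$\sum_{i\geq2}s_i^2\leq2r^2/n\leq\frac12$, and normalization fixes $s_1\geq s_2$. Let
$|i\rangle$ be the Fock state with $i-1$ photons. The mean photon number is at
most $r^2(\frac12+\ln n)\leq E$. For the first $k$ with $N_k\geq n^2$, we have
$M_k\geq r\ln n$ and $2^k\leq C\ln n$. Thus $\Lambda\geq cr^2\geq cE/\ln(2+E)$.
\end{proof}

For a pure state on $H_1\otimes\cdots\otimes H_m$, the multipartite inequalities of
\cite{Guo} are attached to bipartite decompositions, with joint measurements on
each part. In that setting, Theorem \ref{main} gives the order of $V-1$ for each
decomposition. In particular, the state is fully separable exactly when $V=1$
for all of them.

\section{The maximal violation and distillation}

Measures of nonlocality need not follow the ordering of states by entanglement
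\cite{MS}. Local filtering can even create nonlocality from a local mixed state
\cite{Popescu}. We show that, for pure states and the measure $V-1$, such effects
are limited to a constant factor on average. The comparison uses the tails
\eqref{tau}, which are Vidal's entanglement monotones \cite{Vidal}.

\begin{definition}
For a bipartite pure state, let
\[
\mathcal E(\psi)=\sum_{k\geq1}4^{-k}\Big(\sum_{l=0}^{2^k-2}\sqrt{2^l\tau_{2^l}}\Big)^2 .
\]
\end{definition}

\begin{theorem}\label{locc}
For every bipartite pure state, $V(\psi)-1\asymp\mathcal E(\psi)$. If an LOCC
protocol with finitely many rounds, each with at most countably many Kraus
operators, turns $\psi$ into the states $\rho_m$ with probabilities $p_m$, then
\[
\sum_mp_m\big(V(\rho_m)-1\big)\leq C\big(V(\psi)-1\big).
\]
\end{theorem}

\begin{proof}
Let $b_l=\sum_{2^l<i\leq2^{l+1}}s_i$ for $l\geq0$, and let $b_{-1}=b_0$. Then
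$M_k=\sum_{l=0}^{2^k-2}b_l$ and $b_l\leq\sqrt{2^l\tau_{2^l}}$, so
$\Lambda\leq\mathcal E$.

Conversely, since the $s_i$ are nonincreasing,
$(\sum_{2^l<i\leq2^{l+1}}s_i^2)^{1/2}\leq2^{1-l/2}b_{l-1}$ for $l\geq0$. Hence
\[
\sqrt{2^l\tau_{2^l}}\leq2\sum_{h\geq0}2^{-h/2}b_{l+h-1}.
\]
With $j(h)=\lceil\log_2(h+1)\rceil$, we have
\[
2^{-k}\sum_{l=0}^{2^k-2}b_{l+h-1}\leq2^{1-k}M_{k+j(h)}\leq4(h+1)\mu_{k+j(h)}.
\]
Minkowski's inequality now gives
$\sqrt{\mathcal E}\leq8\sum_h(h+1)2^{-h/2}\sqrt\Lambda$. Thus
$\mathcal E\asymp\Lambda$, and Theorem \ref{main} proves the first assertion.

By \eqref{tau}, each $\tau_n$ is a concave function of either reduced state. The
function $(y_l)\mapsto(\sum_l\sqrt{y_l})^2$ is concave and nondecreasing. So
$\mathcal E$ is a concave function of either reduced state. When one party
measures, the other party's reduced state is the average of its conditional
reduced states. Therefore $\mathcal E$ does not increase on average in any round,
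provided that all Kraus indices are recorded, so that the states remain pure.
This proves the inequality for such protocols. Forgetting indices cannot
increase the left side, because $V$ is convex.
\end{proof}

\begin{corollary}
If a maximally entangled state of rank $d\geq2$ can be distilled from one copy of
$\psi$ with probability $p$ by such a protocol, then
$V(\psi)\geq1+c\,p\,d/\ln^2d$.
\end{corollary}

This violation is obtained by measuring $\psi$ itself, with no communication and
no postselection.

\section{Conclusion}

We have turned the separability criterion for pure states into a two-sided
estimate: in every dimension, $V-1$ has the order of the explicit series
\eqref{series}. The estimate is uniform from nearly product states to states
with infinite violation. It gives the exact criterion for unbounded violation
and the optimal order at fixed energy. It also shows that the maximal violation
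of pure states is monotone under LOCC up to an absolute factor.

We have not optimized the constants, and the one in the upper bound is very
large. Our lower bound also applies to the ratio for Bell functionals with signed
coefficients considered in \cite{Pal,LN}. Our upper bound uses nonnegativity, and
we do not determine the order of the signed ratio.

\end{document}
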